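\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ecc}{\mathrm{ecc}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\floor}[1]{\left\lfloor{#1}\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil{#1}\right\rceil}

\title{Exact Diameter of Sparse Directed Graphs in $o(n^2)$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The eccentricity of a vertex is the largest distance from it to another vertex. The diameter and the radius of a graph are its largest and smallest eccentricity. Let $n$ and $m$ be the numbers of vertices and edges. For sparse directed graphs, with $m=O(n)$, the fastest known exact algorithms compute all distances and therefore take $\Omega(n^2)$ time.

We give the first $o(n^2)$-time algorithms. Our main result is a Las Vegas algorithm that computes all eccentricities of a directed graph with nonnegative, polynomially bounded integer weights in
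\[
 O\left(\frac{m^2(\lg\lg m)^{O(1)}}{\sqrt{\lg m}}\right)
\]
expected time on a word RAM. For unweighted directed graphs of any density, we compute the diameter and the radius, with high probability, in $O(mn(\lg\lg n)^{O(1)}/\lg n)$ expected time. Up to $\lg\lg n$ factors, this matches the bound known for undirected graphs [Chan, SODA 2006].

The main idea is to compute shortest path trees with short, unreliable hashes, and then to find every error that matters using exact tables specialized to the edges of the graph.
\end{abstract}

\section{Introduction}
Let $G$ be a directed graph with $n$ vertices, $m$ edges, and nonnegative edge weights, and let $d(s,v)$ be the distance from $s$ to $v$. The \emph{eccentricity} of $s$ is $\ecc(s)=\max_v d(s,v)$. The \emph{diameter} is $\max_s\ecc(s)$, and the \emph{radius} is $\min_s\ecc(s)$. These are basic parameters in network analysis and facility location, and computing them in sparse graphs is a central problem of fine-grained complexity~\cite{RV13,AVW16,ADLV23}.

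The standard algorithm runs breadth-first search or Dijkstra's algorithm from every vertex. This takes $O(mn)$ time without weights and $O(mn+n^2\lg n)$ time with weights~\cite{FT87}. The second term was reduced to $n^2\lg\lg n$~\cite{Pet04,Tho04}, and recently Kawarabayashi and Kohara~\cite{KK26} reached $O(n^2)$ time for $m=O(n)$. Fast matrix multiplication helps in dense graphs~\cite{Zwi02,Yus10,AV26}. All of these algorithms take $\Omega(n^2)$ time. As Abboud, Vassilevska Williams, and Wang~\cite{AVW16} point out, it is unclear why this should be necessary when the input has linear size and the output is one number.

For unweighted \emph{undirected} graphs, Chan~\cite{Cha12} computed a compressed representation of all distances in $O(mn(\lg\lg n)^{O(1)}/\lg n)$ time. His algorithm groups the sources into clusters of small diameter, so that the distances from one cluster to a vertex differ little and can be packed into a word. Directed graphs need not have such clusters, and neither do weighted graphs.

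On the other hand, polynomial improvements are unlikely. By the reduction of Roditty and Vassilevska Williams~\cite{RV13}, an $O(m^{2-\eps})$-time algorithm for the diameter would refute the orthogonal vectors hypothesis. A similar barrier holds for the radius~\cite{AVW16}. This leaves the question of whether $o(n^2)$ time is possible. To our knowledge, it was open for sparse directed graphs, even without weights, and for sparse weighted graphs, even without directions.

\subsection{Setup and Results}
We use a word RAM with $\Theta(\lg m)$-bit words, the usual arithmetic and bitwise instructions, and random bits. Logarithms are base two. The input graph is strongly connected, so $m\geq n$. We answer the question above affirmatively.

\begin{theorem}\label{thm:weighted}
Let $G$ be a directed graph with $m$ edges and nonnegative integer weights bounded by $m^{O(1)}$. There is a Las Vegas algorithm that computes all eccentricities of $G$, and hence its diameter and radius, in
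\[
 O\left(\frac{m^2(\lg\lg m)^{O(1)}}{\sqrt{\lg m}}\right)
\]
expected time.
\end{theorem}

For $m=O(n)$ this is $n^2/\lg^{1/2-o(1)}n$. The theorem covers undirected graphs by doubling the edges. It also covers graphs that are not strongly connected, by adding a cycle of very heavy edges through all vertices. Without weights we save almost a full logarithm, at every density.

\begin{theorem}\label{thm:unweighted}
Let $G$ be an unweighted directed graph with $n$ vertices and $m$ edges. We can compute the diameter and the radius of $G$ in
\[
 O\left(\frac{mn(\lg\lg n)^{O(1)}}{\lg n}\right)
\]
expected time. The answers are correct with probability $1-n^{-\omega(1)}$.
\end{theorem}

Theorem~\ref{thm:weighted} improves on $O(mn)$ only when the average degree is below roughly $\sqrt{\lg n}$. Neither algorithm determines all $n^2$ distances exactly, so we do not obtain, for instance, their sum.

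\subsection{Techniques}
We sample a small fraction of the vertices as \emph{hubs} and compute exact distances to and from them, as in Ullman and Yannakakis~\cite{UY91}. Nested samples, as in Zwick~\cite{Zwi02}, then give a layered dynamic program with polylogarithmic depth and only $n^2(\lg\lg n)^{O(1)}$ entries. It finds most distances. To evaluate it in $o(n^2)$ time, we must handle many entries per instruction, although each entry has $\Theta(\lg n)$ bits.

In unweighted graphs, the hubs determine the answer up to a polylogarithmic additive error. We therefore keep only a short window of values, an idea that Yuster~\cite{Yus10} used for dense graphs. The entries become short, and the few wrong ones are easy to detect and repair.

In weighted graphs there is no short window. We store only which alternative each entry chose. To compare two alternatives, we run Nisan's protocol for the sign of a sum~\cite{Nis93} along the two chains of choices, for all entries of a layer at once. We can afford only short hashes, so an inverse polylogarithmic fraction of the comparisons may fail, and we cannot tell which. A single failure can change the diameter.

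Our main step is to recover an exact answer from these estimates. Each target $v$ gets a threshold that few sources exceed, and we list exactly those sources. Shortest paths with no hub near their end are found by a backward search, which the estimates keep small. For all other paths, a label at $u$ matters only through its rank among the thresholds of the targets near $u$, shifted by the weights of the connecting walks. These ranks are short and exact, and they reveal every error that affects a threshold test. We move ranks across an edge with a table built for that edge, so the long list of thresholds is never part of a table index. Bille and G{\o}rtz~\cite{BG26} use tables specialized to pieces of the input in this way for regular expression matching.

\subsection{Outline}
Section~\ref{sec:prelim} collects the basic tools, and Section~\ref{sec:hubs} defines the layered dynamic program. Section~\ref{sec:unweighted} proves Theorem~\ref{thm:unweighted}. Section~\ref{sec:estimates} computes estimates in weighted graphs, and Section~\ref{sec:far} uses them to decide all threshold tests exactly. Section~\ref{sec:full} completes the proof of Theorem~\ref{thm:weighted}.

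\subsection{AI Declaration}
This paper was written by an AI system. The proofs have not been machine-checked.

\section{Graphs and Packed Computation}\label{sec:prelim}

\paragraph{Notation}
Let $\ell=\ceil{\lg n}$ and $\lambda=\ceil{\lg\ell}$. The notation $O^*(\cdot)$ hides factors $\lambda^{O(1)}$. We assume that $n$ exceeds a sufficiently large constant. We write $w(P)$ for the weight of an edge or walk $P$, and $\Omega$ for a polynomially bounded integer that exceeds all distances and weights. Distances from one source can be computed in $O(m+n\lg\lg n)$ time for nonnegative integer weights~\cite{Tho04}.

\paragraph{Packed Lists}
A bit string is \emph{packed} if it is stored in consecutive words. The following simulation is due to Hopcroft, Paul, and Valiant~\cite{HPV75}.

\begin{lemma}\label{lem:tm}
Fix a multitape Turing machine. After $o(n)$ preprocessing, a run of $T$ steps on a packed input of $z$ bits can be simulated in $O(1+(z+T)/\ell)$ time, with packed output.
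\end{lemma}
\begin{proof}
Keep the tapes packed. For a small constant $\eps>0$, tabulate the effect of $\eps\ell$ steps for every state and every content of the $\eps\ell$ cells on each side of each head. The table has at most $\sqrt n$ entries, and one lookup advances the machine by $\eps\ell$ steps.
\end{proof}

Consider lists with $z\leq\ell^{O(1)}$ records in total, of $O(\lambda)$ bits each. A Turing machine can merge sort them, remove duplicates, split or concatenate them, look up the records of one list in another, or do arithmetic on each record, all in $O^*(z)$ steps. We call these \emph{list operations}. By Lemma~\ref{lem:tm}, each takes $O^*(1+z/\ell)$ time.

Let $B=\ell^3$. We store a matrix with $O(\lambda)$-bit entries by columns, and cut each column into \emph{blocks} of $B$ consecutive rows. Within a block, a row is named by its $O(\lambda)$-bit \emph{offset}. A \emph{tile} consists of the blocks with the same rows in $B$ consecutive columns. We transpose a matrix by sorting each tile. All our matrices have at least $B$ rows and columns, so scanning or transposing a matrix with $z$ entries takes $O^*(z/\ell)$ time.

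\paragraph{Repairing Labels}
Call a function $y^*$ on the vertices \emph{feasible} if $y^*(v)\leq y^*(u)+w(u,v)$ for every edge $(u,v)$. For example, $d(s,\cdot)$ is feasible.

\begin{lemma}\label{lem:repair}
Suppose that each vertex $u$ has a label $y(u)$ that can be read in $O(\ell)$ time, and that we are given a list of \emph{proposals} $(u,z)$. We can lower labels so that
\begin{enumerate}
\item $y(u)\leq z$ for every proposal $(u,z)$,
\item $y(v)\leq y(u)+w(u,v)$ for every edge whose tail $u$ was lowered, and
\item any feasible lower bound on the initial labels and the proposals is also a lower bound on the final labels.
\end{enumerate}
This takes $O(\ell)$ time per proposal and per edge incident to a lowered vertex.
\end{lemma}
\begin{proof}
Apply the proposals that lower a label, and put the lowered vertices in a heap. Repeatedly extract the vertex with the smallest label, relax its outgoing edges, and insert or update the vertices that are lowered. Keep changed labels in a balanced search tree. The extracted labels are nondecreasing, so each lowered vertex is extracted once, with its final label. Relaxations preserve feasible lower bounds.
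\end{proof}

\section{Hub Techniques}\label{sec:hubs}

\subsection{Nested Hubs}
Fix an integer $1\leq r\leq\lambda$, and number the vertices $1,\ldots,n$ in uniformly random order. For $0\leq i\leq r$, define
\[
 n_i=\ceil{n/2^i},\qquad H_i=\{1,\ldots,n_i\},\qquad k_i=4\lambda\,2^i .
\]
Let $H=H_r$ and $k=k_r$. The vertices in $H$ are the \emph{hubs}. We compute and store $d(x,v)$ and $d(v,x)$ for every hub $x$ and every vertex $v$.

A fixed set of $z$ vertices avoids $H_i$ with probability at most $e^{-z/2^i}$. For $z=k_i$ this is at most $\ell^{-5}$. Call a simple path \emph{good} if, for every $1\leq i\leq r$, either it has fewer than $k_i$ vertices, or both its first $k_i$ vertices and its last $k_i$ vertices include a vertex of $H_i$. A fixed path is good with probability $1-O(\ell^{-4})$.

\subsection{Layered Estimates}
Let $G_i$ be $G$ for even $i$ and the reverse of $G$ for odd $i$, and let $d_i$ denote distance in $G_i$. We define a sequence of matrices, called \emph{layers}. The layers at level $i$ have a row for each $s\in H_i$ and a column for each vertex $v$. The \emph{top layer} is $X_r[s,v]=d_r(s,v)$. For $i=r-1,\ldots,0$, level $i$ begins with the \emph{start layer}
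\[
 X_i^0[s,v]=
 \begin{cases}
  0 & \text{if } v=s,\\
  X_{i+1}[v,s] & \text{if } v\in H_{i+1}\setminus\{s\},\\
  \Omega & \text{otherwise.}
 \end{cases}
\]
It continues with \emph{relaxation layers} $X_i^j$ for $j=1,\ldots,k_{i+1}$. The \emph{candidates} for the entry $X_i^j[s,v]$ are
\[
 X_i^{j-1}[s,v]\qquad\text{and}\qquad X_i^{j-1}[s,u]+w(u,v)\quad\text{for each edge $(u,v)$ of $G_i$}.
\]
We write $X_i$ for the last layer of level $i$. An \emph{evaluation} sets every entry of a relaxation layer to one of its candidates. It is \emph{right} at an entry if it chooses a smallest candidate there.

There are at most $1+r+2k\leq3k$ layers. Since $k_{i+1}n_i=O(\lambda n)$, they have $O^*(n)$ rows in total.

\begin{lemma}\label{lem:layers}
Every evaluation satisfies $X_0[s,v]\geq d(s,v)$. Let $\pi$ be a good shortest path from $s$ to $v$. There is a set $C(\pi)$ of at most $2k$ entries, determined by $\pi$ and the numbering, such that $X_0[s,v]=d(s,v)$ in every evaluation that is right on $C(\pi)$.
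\end{lemma}
\begin{proof}
By induction over the layers, every entry $[s,v]$ at level $i$ is at least $d_i(s,v)$. Here we use the triangle inequality and $d_{i+1}(v,s)=d_i(s,v)$.

For the second claim we construct paths $\pi=\pi_0,\pi_1,\ldots$. Each $\pi_i$ is a subpath of $\pi$, directed as in $G_i$. It starts at a vertex $s_i\in H_i$ and contains every vertex of $\pi$ that lies in $H_i$. Given $\pi_i$ with $i<r$, choose a vertex $x$ on it as follows.
\begin{itemize}
\item If $\pi_i$ avoids $H_{i+1}$, then so does $\pi$. Let $x=s_i$, and construct no further paths.
\item Otherwise, let $x$ be the last vertex of $\pi_i$ in $H_{i+1}$, and let $\pi_{i+1}$ be the reverse of the part of $\pi_i$ up to $x$.
\end{itemize}
Let $x=y_0,y_1,\ldots,y_q$ be the part of $\pi_i$ from $x$ onward. We have $q<k_{i+1}$ because $\pi$ is good: in the first case $\pi$ has fewer than $k_{i+1}$ vertices, and in the second case $x$ is the first or the last vertex of $\pi$ in $H_{i+1}$. Put $y_j=y_q$ for $j>q$, and add the entries $X_i^j[s_i,y_j]$ for $1\leq j\leq k_{i+1}$ to $C(\pi)$.

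We show by downward induction that the entry of $X_i$ for the two endpoints of $\pi_i$ is at most $w(\pi_i)$. This holds in the top layer. For $i<r$, the entry $X_i^0[s_i,x]$ is at most the weight of $\pi_i$ up to $x$. Indeed, it is $0$ if $x=s_i$, and otherwise it is $X_{i+1}[x,s_i]\leq w(\pi_{i+1})$. Since the evaluation is right on $C(\pi)$, each $X_i^j[s_i,y_j]$ is then at most the weight of $\pi_i$ up to $y_j$. The case $i=0$ gives the claim.
\end{proof}

\section{Unweighted Graphs}\label{sec:unweighted}
Without weights, we can evaluate the layers directly on short values. Write $[z]_a^b=\min\{\max\{z,a\},b\}$ for $z$ clamped to the interval $[a,b]$.

\begin{proof}[Proof of Theorem~\ref{thm:unweighted}]
Set $r=\lambda$ and $h=\ell^3$. The hub distances take $O(mn/\ell)$ time by breadth-first search. For the analysis, fix a shortest path $\pi(s,v)$ for each pair, independently of the numbering. With probability at least $1-n^2e^{-\ell^2/2}$, each of these paths either has fewer than $h$ vertices or has a hub among its last $h$ vertices. We prove correctness assuming this event.

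\paragraph{The window.}
Let $e(s)=\max_{x\in H}d(s,x)$. Then $e(s)\leq\ecc(s)\leq e(s)+h$. Let $E=\max_s e(s)$ for the diameter and $E=\min_s e(s)$ for the radius. In both cases the answer lies in $[E,E+h]$. Put $\alpha=E-h$ and $\beta=E+h$. It suffices to compute $[d(s,v)]_E^\beta$ for all pairs, since clamping commutes with maxima and minima.

\paragraph{Evaluating the layers.}
Consider the evaluation that is right everywhere. We store the layer that comes $t$ steps before the last one clamped to $[\alpha-t,\beta]$. For $\delta\in\{0,1\}$ and $a\leq\beta$, we have
\[
 \bigl[\,[z]_{a-1}^\beta+\delta\,\bigr]_a^\beta=[z+\delta]_a^\beta .
\]
Hence each clamped layer can be computed from the previous clamped layer. Stored relative to $\alpha-3k$, all entries have $O(\lambda)$ bits.

Packing the top layer takes $O(n_rn)=O(n^2/\ell)$ time. A start layer takes one transposition and one scan. A relaxation layer with $n_i$ rows takes $O(1)$ list operations per edge and block of rows, which is $O^*(mn_i/\ell)$ time. The layers have $O^*(n)$ rows in total, so we obtain $Y=[X_0]_\alpha^\beta$ in $O^*(mn/\ell)$ time.

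\paragraph{Repairing the result.}
Let $Z[s,v]=[d(s,v)]_\alpha^\beta$. Every row of $Z$ is feasible. By Lemma~\ref{lem:layers}, we have $Y\geq Z$, and $Y[s,v]=Z[s,v]$ whenever $\pi(s,v)$ is good. In particular, $Y[s,s]=Z[s,s]$.

For each source $s$, we apply Lemma~\ref{lem:repair} to row $s$ of $Y$. We propose $(v,Y[s,u]+1)$ for each edge with $Y[s,u]+1<Y[s,v]$, and $(x,Z[s,x])$ for each hub with $Z[s,x]<Y[s,x]$. List operations find the first kind of proposal, and direct inspection finds the second. This takes $O^*(mn/\ell)$ time for all sources, plus $O(1)$ time per proposal.

Only entries with $Y[s,v]>Z[s,v]$ receive a proposal or are lowered. Each entry has this property with probability $O(\ell^{-4})$, and then it costs $O(\ell\deg(v))$ time. The expected time for the repair is therefore $O(mn/\ell^3)$.

\paragraph{Correctness.}
After the repair, we still have $Z\leq Y\leq\beta$. Every row of $Y$ is now feasible, and $Y[s,x]=Z[s,x]$ for $x\in H\cup\{s\}$. Each path $\pi(s,v)$ has such a vertex $x$ among its last $h$ vertices. Thus
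\[
 Y[s,v]\leq\max\{d(s,x),\alpha\}+d(x,v)\leq\max\{d(s,v),E\}.
\]
Together with $Z\leq Y\leq\beta$, this gives $[Y[s,v]]_E^\beta=[d(s,v)]_E^\beta$. We compute the row maxima of this matrix by list operations in $O^*(n^2/\ell)$ time, and return the largest or the smallest of them.
\end{proof}

\section{Preprocessing for Weighted Graphs}\label{sec:estimates}
In this section we compute upper bounds on all distances that are exact for most pairs.

\subsection{Normal Form}\label{subsec:normal}
Remove loops, and replace each vertex by a directed cycle of weight zero with one vertex for each incident edge. This preserves distances and eccentricities. From now on $n=\Theta(m)$ is the new number of vertices, and all in-degrees and out-degrees are at most two.

Next replace each weight $w(e)$ by $n^7w(e)+\rho(e)$, where the $\rho(e)$ are independent and uniform in $\{1,\ldots,n^6\}$. All weights are now positive, and an old distance is recovered from the new distance $d$ as $\floor{d/n^7}$. Call the graph \emph{generic} if every pair has a unique shortest path. By the isolation lemma~\cite{MVV87}, a given pair has a tie with probability at most $2n/n^6$. Hence the graph is generic with probability at least $1-2/n^3$. We use this property only to bound running times.

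Set $r=\ceil{\lambda/2}$. Then
\[
 |H|=O(n/\sqrt\ell),\qquad k=O^*(\sqrt\ell),\qquad 2^{O(k)}=n^{o(1)} .
\]
The hub distances take $O^*(n^2/\sqrt\ell)$ time. Choose $b=O(\ell)$ with $\Omega<2^b$.

\subsection{Probing the Layers}
After $X_0$ we add a \emph{parent layer} with $n$ rows. Its entry $[s,v]$ has the candidates $X_0[s,u]+w(u,v)$ for the edges $(u,v)$ of $G$. Every entry now has at most three candidates.

We store the top layer explicitly. For the relaxation layers and the parent layer we store only the choices, using two bits per entry. Following the choices writes an entry or a candidate $c$ as a sum $z_1+\cdots+z_q$ with $q\leq3k+1\leq\ell$. One term is $0$, $\Omega$, or an entry of the top layer, and the others are edge weights. For $0\leq\sigma\leq b$, define the truncated sum
\[
 T_\sigma(c)=\floor{z_1/2^\sigma}+\cdots+\floor{z_q/2^\sigma}.
\]
Let $p\leq2\ell^8$ be a prime. A \emph{probe} is a pair $(c,\sigma)$, where $c$ is an entry, and its \emph{answer} is $T_\sigma(c)\bmod p$. We store a set of probes to a layer as one list of pairs $(\text{offset},\sigma)$ per block. Without duplicates, such a list has at most $B(b+1)$ records, so list operations apply.

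\begin{lemma}\label{lem:probes}
Given the choices up to a layer at level $i<r$, we can answer $O(n_in)$ probes to that layer in $O^*(kn_in/\ell)$ time.
\end{lemma}
\begin{proof}
We first pass the probes backward through the layers. An entry below the top layer is $0$, or $\Omega$, or one entry of the previous layer plus at most one edge weight. So each probe induces at most one probe to the previous layer, with the same $\sigma$.

In a relaxation layer, we look up the choice of each probed entry in its block and split the list into at most three parts. We append each part to the list for the same rows in the chosen column. In a start layer, we discard the probes to constant entries and transpose the other probes tile by tile. In both cases we then remove duplicates. The number of probes never grows, and no earlier layer has more than $n_i$ rows. Hence each layer takes $O^*(n_in/\ell)$ time.

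In the top layer, only columns in $H_{r-1}$ are probed. They contain $n_rn_{r-1}=O(n^2/\ell)$ entries. For a $b$-bit integer $z$, Horner's rule gives all residues $\floor{z/2^\sigma}\bmod p$ in $O^*(\ell)$ Turing machine steps, and thus in $O^*(1)$ time. We compute these residues for all entries of a block and look up the probes among them. This takes $O^*(n^2/\ell)$ time in total, which is within the bound because $kn_i\geq n$.

Finally, we pass the answers forward. In a relaxation layer, each list looks up its answers in at most three lists of the previous layer and adds the residue of the truncated edge weight. Since out-degrees are at most two, each list of the previous layer is read at most three times. In a start layer, we transpose the answers tile by tile. The residues of $\Omega$ and of the at most two relevant weights cost $O^*(1)$ time per block. Again each of the at most $3k$ layers takes $O^*(n_in/\ell)$ time.
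\end{proof}

\subsection{Comparing Candidates}
The next lemma runs the protocol of Nisan~\cite{Nis93} for all entries of a layer at once.

\begin{lemma}\label{lem:compare}
Consider a relaxation layer or the parent layer, with $n_i$ rows, and suppose that all earlier choices are given. We can compare one given pair of candidates for every entry in $O^*(kn_in/\ell)$ time in total. Whatever the earlier choices are, each outcome is wrong with probability $O(\ell^{-4})$.
\end{lemma}
\begin{proof}
Let $c$ and $c'$ be two candidates. Put $\Delta=c-c'$ and $\Delta_\sigma=T_\sigma(c)-T_\sigma(c')$. Both sums have at most $\ell$ terms, so
\begin{equation}\label{eq:trunc}
 \Delta_0=\Delta,\qquad \Delta_b=0,\qquad
 |\Delta_\sigma-\Delta/2^\sigma|<\ell,\qquad
 |\Delta_\sigma-2\Delta_{\sigma+1}|\leq\ell .
\end{equation}
Call $\sigma$ \emph{small} if $|\Delta_\sigma|\leq\ell$. Choose a fresh prime $p$ uniformly from $[\ell^8,2\ell^8]$. We test whether $\sigma$ is small by checking whether $\Delta_\sigma$ is congruent modulo $p$ to an integer in $[-\ell,\ell]$.

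Suppose first that this test is correct for every $\sigma$. If $0$ is small, then the residue of $\Delta_0$ determines $\Delta$. Otherwise, since $b$ is small, binary search finds a $\sigma$ that is not small such that $\sigma+1$ is small. This search needs no monotonicity: it keeps a lower end that is not small and an upper end that is small. By~\eqref{eq:trunc}, we have $\ell<|\Delta_\sigma|\leq3\ell$. Hence the residue determines $\Delta_\sigma$, and $\Delta_\sigma$ has the same sign as $\Delta$.

A test can fail only if $p$ divides a nonzero integer $\Delta_\sigma-z$ with $|z|\leq\ell$. There are $O(\ell^2)$ such integers, of $O(\ell)$ bits each, so they have $O(\ell^3)$ prime factors in total. The interval $[\ell^8,2\ell^8]$ contains at least $\ell^7$ primes. This proves the error bound.

We run the searches for all entries together, with the same prime. The state of a search has $O(\lambda)$ bits and is updated by list operations. Each of the $O(\lambda)$ search steps makes two probes per entry to the previous layer and adds the residues of the truncated edge weights. Lemma~\ref{lem:probes} gives the time bound.
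\end{proof}

\subsection{The Estimates}
We make the choices layer by layer, applying Lemma~\ref{lem:compare} at most twice per layer. The layers have $O^*(n)$ rows in total, so this takes $O^*(kn^2/\ell)=O^*(n^2/\sqrt\ell)$ time.

The choice at $[s,v]$ in the parent layer is an edge into $v$, which we call the \emph{pointer} of $(s,v)$. Starting at $v$, follow the pointers for source $s$ backward until the first hub. Suppose that we reach a hub $x$ after $j\leq k$ steps, and let $P$ be the traversed walk from $x$ to $v$. We then say that $(s,v)$ has \emph{depth} $j$, and we define the \emph{estimate}
\[
 f(s,v)=d(s,x)+w(P).
\]
Otherwise $f(s,v)=\infty$. In particular, $f(s,x)=d(s,x)$ for every hub $x$. We always have $f\geq d$, and we can evaluate $f(s,v)$ in $O(k)$ time. Call $(s,v)$ \emph{bad} if $f(s,v)>d(s,v)$.

\begin{lemma}\label{lem:bad}
In a generic graph, the expected number of bad pairs is $O(n^2/\ell^2)$.
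\end{lemma}
\begin{proof}
At most $2^kn$ pairs have a shortest path with fewer than $k$ edges. Consider any other pair $(s,v)$, and let $u_0,\ldots,u_k=v$ be the last $k+1$ vertices of its shortest path.

Fix $1\leq j\leq k$, and let $\pi$ be the shortest path from $s$ to $u_{j-1}$. Suppose that $\pi$ is good, and that the choices are right on $C(\pi)$ and at the entry $[s,u_j]$ of the parent layer. By Lemma~\ref{lem:layers}, the candidate through $(u_{j-1},u_j)$ equals $d(s,u_j)$. Any other candidate is larger, since the graph is generic. So the pointer of $(s,u_j)$ is $(u_{j-1},u_j)$. The primes are independent of the numbering, so by Lemma~\ref{lem:compare} these assumptions fail with probability $O(k/\ell^4)$.

Thus, except with probability $O(k^2/\ell^4)=O(\ell^{-2})$, all $k$ pointers follow the shortest path and one of $u_1,\ldots,u_k$ is a hub. In that case $f(s,v)=d(s,v)$.
\end{proof}

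\section{Computing Far Pairs}\label{sec:far}
For each vertex $v$, define the \emph{threshold}
\[
 \tau_v=\max_{x\in H}d(x,v).
\]
A pair $(s,v)$ is \emph{far} if $d(s,v)>\tau_v$. We now list the far pairs in three phases. The output is correct for every outcome of the random choices.

Let $d_H(s,v)$ be the minimum of $d(s,x)+w(P)$ over all walks $P$ with at most $k$ edges from a hub $x$ to $v$, or $\infty$ if there is no such walk. We can compute one value $d_H(s,v)$ in $O(2^k)$ time by enumerating these walks. Phase~1 handles the pairs with $d_H>d$, and Phases~2 and~3 handle the rest.

\subsection{Phase 1: Paths with No Hub near the End}
For each target $v$ we compute values $g(s,v)$. They are initially $\infty$, and we store only the finite ones, in a search tree. First, for every walk with fewer than $k$ edges from some $s$ to $v$, we lower $g(s,v)$ to its weight if that is smaller.

We then run a pruned version of Dijkstra's algorithm backward from $v$. To \emph{offer} a key to a vertex that has not been extracted, we insert the vertex into the heap or decrease its key. For every walk with exactly $k$ edges that ends in $v$ and contains no hub, we offer its weight to its first vertex. When $s$ is extracted with key $z$, we evaluate $f(s,v)$.
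\begin{itemize}
\item If $z>f(s,v)$, we discard $s$.
\item Otherwise we \emph{accept} $s$. We set $g(s,v)=\min\{g(s,v),z\}$ and offer $w(s',s)+z$ to $s'$ for each edge $(s',s)$.
\end{itemize}

\subsection{Phase 2: Finding Critical Edges}
For a vertex $u$ and an integer $j\geq0$, define
\[
 \Theta_j(u)=\{\tau_v-w(P)\mid P\text{ is a walk with at most $j$ edges from $u$ to some $v$}\}.
\]
Intuitively, these are the values at which a label at $u$ starts to matter for a nearby target. An edge $(u,u')$ is \emph{critical for $s$} if some $\theta\in\Theta_k(u')$ satisfies
\begin{equation}\label{eq:critical}
 f(s,u)+w(u,u')\leq\theta<f(s,u').
\end{equation}
A pair $(s,v)$ is a \emph{suspect} if $f(s,v)>\tau_v$. Phase~2 lists the critical edges for all sources, and all suspects. Section~\ref{subsec:encoding} shows how.

\subsection{Phase 3: Repairing the Estimates}
For each source $s$, we apply Lemma~\ref{lem:repair} to the labels $f(s,\cdot)$. We make the proposal $(u',f(s,u)+w(u,u'))$ for every edge $(u,u')$ that is critical for $s$. Let $f'(s,\cdot)$ be the resulting labels. We report a suspect $(s,v)$ if
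\[
 \min\{f'(s,v),g(s,v)\}>\tau_v .
\]

\subsection{Correctness}

\begin{lemma}\label{lem:phase1}
After Phase~1, $d(s,v)=\min\{g(s,v),d_H(s,v)\}$ for every pair. If the graph is generic and the search from $v$ accepts $s$, then $(s,v)$ is bad.
\end{lemma}
\begin{proof}
All keys and all finite values of $g$ and $d_H$ are weights of walks, so none is below the corresponding distance. Let $\pi$ be a shortest path from $s$ to $v$. If $\pi$ has fewer than $k$ edges, then $g(s,v)=d(s,v)$. If there is a hub among its last $k+1$ vertices, then $d_H(s,v)=d(s,v)$.

Otherwise, the vertex $y$ that lies $k$ edges before $v$ on $\pi$ is offered $d(y,v)$ initially. Since $d(y,v)\leq f(y,v)$, it is accepted with this key. Its predecessor $y'$ on $\pi$ has $d(y',v)>d(y,v)$. The extracted keys are nondecreasing, so $y'$ has not been extracted yet, and it is offered $d(y',v)$. Repeating this argument along $\pi$ gives $g(s,v)=d(s,v)$.

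For the second claim, suppose that $s$ is accepted with key $z$ and that $(s,v)$ is not bad. Then $z=f(s,v)=d(s,v)$. The key is the weight of a walk from $s$ to $v$ with no hub among its last $k+1$ vertices. The estimate is the weight of a walk from $s$ to $v$ that has a hub among them. These are two different shortest paths, so the graph is not generic.
\end{proof}

\begin{lemma}\label{lem:correct}
The three phases report exactly the far pairs.
\end{lemma}
\begin{proof}
The function $d(s,\cdot)$ is a feasible lower bound on the labels and the proposals. Hence $f'\geq d$. Also $f\geq d$ and $g\geq d$, so every far pair is a suspect and is reported.

Now let $d(s,v)\leq\tau_v$. If $g(s,v)=d(s,v)$, the pair is not reported. Otherwise $d_H(s,v)=d(s,v)$ by Lemma~\ref{lem:phase1}. Let $u_0,\ldots,u_j=v$ be a walk that attains $d_H(s,v)$, where $u_0$ is a hub and $j\leq k$. Let $\theta_i$ be $\tau_v$ minus the weight of this walk from $u_i$ to $v$. Then $\theta_i\in\Theta_k(u_i)$.

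We show by induction that $f'(s,u_i)\leq\theta_i$. For $i=0$ we have $f'(s,u_0)=d(s,u_0)\leq\theta_0$. Assume the claim for $i<j$, and let $e=(u_i,u_{i+1})$.
\begin{itemize}
\item If the label of $u_i$ was lowered, Lemma~\ref{lem:repair} gives $f'(s,u_{i+1})\leq f'(s,u_i)+w(e)\leq\theta_{i+1}$.
\item If it was not lowered, then $f(s,u_i)+w(e)\leq\theta_{i+1}$. Either $f(s,u_{i+1})\leq\theta_{i+1}$ already holds, or $e$ is critical by~\eqref{eq:critical} and its proposal gives the bound.
\end{itemize}
For $i=j$ we get $f'(s,v)\leq\tau_v$, so the pair is not reported.
\end{proof}

\subsection{Encoding and Analysis}\label{subsec:encoding}
For an integer $z$ or $z=\infty$, define
\[
 \rank_j(u,z)=|\{\theta\in\Theta_j(u)\mid\theta<z\}| .
\]
This number tells us, for every $\theta\in\Theta_j(u)$, whether $\theta<z$. The sets $\Theta_j(u)$ grow with $j$ and contain $\tau_u$. Moreover, if $(u,u')$ is an edge and $\theta\in\Theta_{j-1}(u')$, then $\theta-w(u,u')\in\Theta_j(u)$. Therefore $\rank_j(u,z)$ determines
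\begin{enumerate}
\item[(a)] $\rank_{j-1}(u',z+w(u,u'))$ for each edge $(u,u')$, if $j\geq1$,
\item[(b)] $\rank_k(u,z)$, if $j\geq k$, and
\item[(c)] whether $z>\tau_u$.
\end{enumerate}
We use only $j\leq2k+1$. Since $|\Theta_j(u)|<2^{j+1}$, a rank fits in $2k+2=o(\ell)$ bits.

\begin{lemma}\label{lem:phase2}
Phase~2 can be implemented in $O^*(n^2/\sqrt\ell)$ time, plus $O(1)$ time per listed item.
\end{lemma}
\begin{proof}
Compute and sort all sets $\Theta_j(u)$ in $n^{1+o(1)}$ time. For each $j$ and each vertex or edge, tabulate the maps (a)--(c) on all packed sequences of ranks with at most $\ell/2$ bits. There are $O(kn)$ tables with $O(\sqrt n)$ entries each, so this takes $n^{3/2+o(1)}$ time. We can now apply any of these maps to $z$ packed ranks in $O(1+zk/\ell)$ time.

The \emph{signature} of a pair $(s,u)$ of depth $j$ is $\rank_{2k+1-j}(u,f(s,u))$. For each depth $j$, column $u$, and block of sources, we compute the list of offsets and signatures of the pairs of depth $j$, sorted by offset. These records have $O(k)$ bits. By Lemma~\ref{lem:tm}, scanning or sorting $z$ of them takes $O^*(1+zk/\ell)$ time. To apply a table to such a list, we separate the ranks from the offsets with one scan and recombine them with another.

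The pairs of depth $0$ are the pairs $(s,x)$ with $x\in H$. For each hub $x$, we radix sort the $n$ values $d(s,x)$ together with $\Theta_{2k+1}(x)$. All these numbers have $O(\ell)$ bits, so we obtain the signatures in $O(n)$ time per hub and $O(n^2/\sqrt\ell)$ time in total.

For $1\leq j\leq k$, a pair $(s,u')$ has depth $j$ if and only if $u'\notin H$ and its pointer is an edge $(u,u')$ for which $(s,u)$ has depth $j-1$. In that case $f(s,u')=f(s,u)+w(u,u')$. So, for each edge $(u,u')$ with $u'\notin H$ and each block, we scan the list of $u$ for depth $j-1$ along with the pointers of $u'$. We keep the records whose pointer is this edge and apply map~(a). We then merge the at most two lists obtained for $u'$.

Scanning the pointers takes $O^*(n^2/\ell)$ time for each of the $k$ depths. Each pair has at most one depth, so its record is handled $O(1)$ times overall, at amortized cost $O^*(k/\ell)$. Hence all signatures take $O^*(kn^2/\ell)$ time.

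Every signature is a rank $\rank_j$ with $j\geq k+1$. For each edge $(u,u')$ and each block, maps (a) and (b) therefore give
\[
 \rank_k(u',f(s,u)+w(u,u'))\qquad\text{and}\qquad\rank_k(u',f(s,u'))
\]
for all sources $s$ in the block. A source with no signature has an infinite estimate, and we use $|\Theta_k(u')|$ as the corresponding rank. We sort both sequences by offset and compare them. By~\eqref{eq:critical}, the edge is critical for $s$ exactly when the first rank is smaller than the second. The suspects are the pairs with no signature and the pairs identified by map~(c). This takes $O^*(Bk/\ell)$ time per edge and block, and $O^*(kn^2/\ell)=O^*(n^2/\sqrt\ell)$ time in total, apart from unpacking the output.
\end{proof}

\begin{lemma}\label{lem:time}
Let $N_{\rm bad}$ and $N_{\rm far}$ be the numbers of bad pairs and far pairs. In a generic graph, the three phases take
\[
 O^*(n^2/\sqrt\ell)+O(\ell\,(N_{\rm bad}+N_{\rm far}))
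\]
time. In any graph they take $O(n^2\ell)$ time.
\end{lemma}
\begin{proof}
Phase~1 enumerates $O(2^k)$ walks per target. Apart from these, it spends $O(\ell)$ time per accepted vertex, since an accepted vertex makes at most two offers. By Lemma~\ref{lem:phase1}, at most $N_{\rm bad}$ vertices are accepted over all targets when the graph is generic. In any graph, at most $n^2$ are accepted.

If $(u,u')$ is critical for $s$, then $f(s,u')>f(s,u)+w(u,u')\geq d(s,u')$, so $(s,u')$ is bad. Every suspect is bad or far. Hence Phase~2 lists $O(N_{\rm bad}+N_{\rm far})$ items, and Lemma~\ref{lem:phase2} bounds its time. Since $f'\geq d$, Phase~3 lowers only labels of bad pairs. It spends $O(\ell)$ time per proposal, lowered label, and suspect.
\end{proof}

\section{The Full Algorithm}\label{sec:full}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Reverse the input graph, so that the task is to compute $\max_s d(s,v)$ for every $v$. Put the graph in the normal form of Section~\ref{subsec:normal}, and compute the hub distances and the pointers. Then list the far pairs as in Section~\ref{sec:far}. For each far pair, compute
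\[
 d(s,v)=\min\{g(s,v),d_H(s,v)\}
\]
in $O(2^k)$ time. For each $v$, the maximum of $\tau_v$ and the distances of the far pairs $(s,v)$ equals $\max_s d(s,v)$. Dividing by $n^7$ and rounding down gives the eccentricities of the input graph. By Lemmas~\ref{lem:phase1} and~\ref{lem:correct}, the output is always correct.

It remains to bound the expected time. Fix the perturbed weights, and suppose that the graph is generic. Computing the hub distances and the pointers takes $O^*(n^2/\sqrt\ell)$ time. By Lemma~\ref{lem:bad}, the expected value of $\ell N_{\rm bad}$ is $O(n^2/\ell)$.

To bound $N_{\rm far}$, fix $v$ and order the sources by decreasing distance to $v$, breaking ties independently of the numbering. Every source that is far from $v$ precedes the first hub in this order. The hubs are a uniformly random set of $n_r$ vertices, so the expected number of such sources is at most $n/n_r\leq2^r$. Thus the far pairs contribute $O(2^rn(2^k+\ell))=n^{1+o(1)}$ expected time. By Lemma~\ref{lem:time}, the total expected time is $O^*(n^2/\sqrt\ell)$.

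If the graph is not generic, the algorithm takes $n^{2+o(1)}$ time. This happens with probability at most $2/n^3$ and adds $O(1)$ to the expectation. Since $n=\Theta(m)$ in the normal form, the theorem follows.
\end{proof}

\begin{thebibliography}{ADLV23}

\bibitem[ADLV23]{ADLV23}
A.~Abboud, M.~Dalirrooyfard, R.~Li, and V.~Vassilevska Williams.
On diameter approximation in directed graphs. In \emph{Proc. ESA}, 2023.

\bibitem[AV26]{AV26}
J.~Alman and V.~Vassilevska Williams.
Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.

\bibitem[AVW16]{AVW16}
A.~Abboud, V.~Vassilevska Williams, and J.~Wang.
Approximation and fixed parameter subquadratic algorithms for radius and diameter in sparse graphs. In \emph{Proc. SODA}, 2016.

\bibitem[BG26]{BG26}
P.~Bille and I.~L. G{\o}rtz.
Faster regular expression matching via two-dimensional tabulation. arXiv:2611.04852, 2026.

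\bibitem[Cha12]{Cha12}
T.~M. Chan.
All-pairs shortest paths for unweighted undirected graphs in $o(mn)$ time. \emph{ACM Trans. Algorithms}, 8(4), 2012. Announced at SODA 2006.

\bibitem[FT87]{FT87}
M.~L. Fredman and R.~E. Tarjan.
Fibonacci heaps and their uses in improved network optimization algorithms. \emph{J. ACM}, 34(3), 1987.

\bibitem[HPV75]{HPV75}
J.~Hopcroft, W.~Paul, and L.~Valiant.
On time versus space and related problems. In \emph{Proc. FOCS}, 1975.

\bibitem[KK26]{KK26}
K.~Kawarabayashi and Y.~Kohara.
Report-and-Run: A simple optimal algorithm for all-pairs shortest paths in sparse graphs. arXiv:2612.03886, 2026.

\bibitem[MVV87]{MVV87}
K.~Mulmuley, U.~V. Vazirani, and V.~V. Vazirani.
Matching is as easy as matrix inversion. \emph{Combinatorica}, 7(1), 1987.

\bibitem[Nis93]{Nis93}
N.~Nisan.
The communication complexity of threshold gates. In \emph{Combinatorics, Paul Erd\H{o}s is Eighty}, Bolyai Society Mathematical Studies, 1993.

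\bibitem[Pet04]{Pet04}
S.~Pettie.
A new approach to all-pairs shortest paths on real-weighted graphs. \emph{Theoret. Comput. Sci.}, 312(1), 2004.

\bibitem[RV13]{RV13}
L.~Roditty and V.~Vassilevska Williams.
Fast approximation algorithms for the diameter and radius of sparse graphs. In \emph{Proc. STOC}, 2013.

\bibitem[Tho04]{Tho04}
M.~Thorup.
Integer priority queues with decrease key in constant time and the single source shortest paths problem. \emph{J. Comput. Syst. Sci.}, 69(3), 2004.

\bibitem[UY91]{UY91}
J.~D. Ullman and M.~Yannakakis.
High-probability parallel transitive-closure algorithms. \emph{SIAM J. Comput.}, 20(1), 1991.

\bibitem[Yus10]{Yus10}
R.~Yuster.
Computing the diameter polynomially faster than APSP. arXiv:1011.6181, 2010.

\bibitem[Zwi02]{Zwi02}
U.~Zwick.
All pairs shortest paths using bridging sets and rectangular matrix multiplication. \emph{J. ACM}, 49(3), 2002.

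\end{thebibliography}
\end{document}
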